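\documentclass{amsart}

\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\Db{\mathrm{D}^{b}}
\def\Dst{\mathrm{D}}
\def\Grg{\mathrm{K}_0}
\def\Kn{\mathrm{K}_{\mathrm{num}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
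\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stability conditions on smooth projective varieties by tilting the Beilinson heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Chunyi Li's theorem that every smooth complex projective variety carries a Bridgeland stability condition. The heart is obtained by tilting the Beilinson heart of an ambient $\bP^n$ exactly $n+1$ times and restricting the result.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether the bounded derived category $\Db(X)$ of a smooth projective variety always has a stability condition in the sense of \cite{Bri07} was an open question until Li answered it in \cite{Li26}. His stability conditions were later shown by Cheng \cite{Che26b} to have the support property on the whole numerical Grothendieck group $\Kn(X)$. In this paper, we prove the existence theorem, in this strong form, by a direct construction.

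\begin{Thm}\label{thm:main}
For every smooth projective variety $X$ over $\C$, the category $\Db(X)$ admits a stability condition. It can be chosen to satisfy the support property with respect to $\Kn(X)$.
\end{Thm}

\subsection*{Bridgeland stability conditions}
We fix the terminology and state the results that we quote. Let $\cT$ be a triangulated category.

\begin{Def}[\cite{Bri07,KS08}]
A \emph{pre-stability condition} on $\cT$ consists of a homomorphism $Z\colon\Grg(\cT)\to\C$ and of full additive subcategories $\cP(\theta)$, $\theta\in\R$, called the \emph{slicing}, such that:
\begin{enumerate}[(a)]
\item $\cP(\theta+1)=\cP(\theta)[1]$, and $\Hom(\cP(\theta),\cP(\theta'))=0$ for $\theta>\theta'$;
\item each object has a finite \emph{Harder--Narasimhan (HN) filtration}, with successive factors in $\cP(\theta_1),\dots,\cP(\theta_m)$ for some $\theta_1>\dots>\theta_m$;
\item $Z(E)\in\R_{>0}\,e^{i\pi\theta}$ for $0\neq E\in\cP(\theta)$. Such an $E$ is \emph{semistable} of \emph{phase} $\theta$.
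\end{enumerate}
Suppose that $Z$ factors through a free abelian quotient $\Lambda$ of $\Grg(\cT)$ of finite rank, and put a norm on $\Lambda_\R$. The pair $(\cP,Z)$ is a \emph{stability condition} with respect to $\Lambda$ if it has the \emph{support property}: there is a constant $C$ with $\|E\|\le C|Z(E)|$ for all semistable $E$.
\end{Def}

By an \emph{aisle} we always mean the part $\cU=\cT^{\le0}$ of a \emph{bounded} t-structure. Its right orthogonal is $\cU^\perp=\cT^{\ge1}$, and its heart is $\cU^\heartsuit=\cU\cap\cU[1]^\perp$. For an interval $I$, we write $\cP(I)$ for the objects whose HN factors have phases in $I$. Both $\cP(>\theta)$ and $\cP(\ge\theta)$ are aisles, and $\cP(\theta)$ is an abelian subcategory of the heart $\cP((\theta-1,\theta])$ \cite[Section 3 and Lemma 5.2]{Bri07}.

A \emph{stability function} on a heart $\cA$ is a homomorphism $Z\colon\Grg(\cA)\to\C$ such that each nonzero $E\in\cA$ has either $\im Z(E)>0$ or $Z(E)\in\R_{<0}$. Apart from textbook material, we use only the following four facts.
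\begin{enumerate}[(F1)]
\item \cite[Proposition 5.3]{Bri07} Pre-stability conditions correspond, via $\cA=\cP((0,1])$, to hearts equipped with a stability function that has HN filtrations.
\item \cite[Proposition 2.4]{Bri07} A stability function has HN filtrations if there is no infinite descending chain of subobjects with strictly increasing phases, and no infinite chain of quotients with strictly decreasing phases.
\item \cite{Bei78} The collection $\cO(-n),\dots,\cO$ on $\bP^n$ is full, strong and exceptional. Hence its classes form a basis of $\Grg(\bP^n)$, and the extension closure of $\cO(-n)[n],\dots,\cO(-1)[1],\cO$ is a heart \cite[Lemma 3.14]{Mac07}. We call it the \emph{Beilinson heart}.
\item \cite{Bei78} If $\cG$ is a coherent sheaf on $\bP^n$ and no $\cG\otimes\Omega^j(j)$ has higher cohomology, then $\cG$ has a resolution whose $j$-th term is $H^0(\cG\otimes\Omega^j(j))\otimes\cO(-j)$, for $0\le j\le n$.
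\end{enumerate}

\smallskip
\noindent\textbf{Convention.} All functors are derived, and $n\ge1$. We write $E(k)=E\otimes\cO(k)$, and similarly for subcategories. The symbols $\Dst^{\le k}$, $\tau^{\le k}$ and $\tau^{>k}$ refer to the standard t-structure.

\medskip
\noindent\textbf{Proof strategy}: The proof in \cite{Li26} starts from Liu's stability conditions on a power of an elliptic curve \cite{Liu21}. It studies them by means of the uniqueness and support theorems of \cite{FLZ22,LMP25} and Bridgeland's deformation theorem, and descends them to $\bP^n$ using double Schubert polynomials. Other treatments of the descent are given in \cite{Che26a} and \cite{LLL26}; both keep the input from elliptic curves. Our proof uses none of these ingredients, and involves no variety other than $\bP^n$ and $X$. It does borrow the following ideas.
\begin{itemize}
\item \cite{Li25,Li26} The plan of restricting from $\bP^n$ is Li's, as are the Bayer and Restriction-$N$ properties, which we impose on a single t-structure. So is the idea of keeping track of a heart and only the imaginary part of a central charge.
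\item \cite{BMT14,Mac14} Repeated tilting, with a Bogomolov-type inequality at each stage, is the method of Bayer, Macr\`i and Toda, who start from coherent sheaves. Macr\`i proved their inequality on $\bP^3$ with the help of exceptional collections.
\item \cite[Section 3]{Mu20} Our central charges on $\bP^n$ resemble those of Euler stability, which are made from the Hilbert polynomial and its derivative.
\item \cite{Pol07,AP06} Proposition \ref{prop:induce}(a) is a case of a theorem of Polishchuk, and Lemma \ref{lem:noeth} is well known from the work of Abramovich and Polishchuk. We include short proofs of both.
\end{itemize}

There are four steps, of which the second and third contain the main new arguments.
\begin{enumerate}[Step 1.]
\item Lemma \ref{lem:bayer}: by the Koszul complex, an aisle on $\bP^n$ that is preserved by $E\mapsto E(-1)[1]$ has the Bayer property. The Beilinson aisle is an example.
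\item Propositions \ref{prop:tilt} and \ref{prop:commute}: this invariance passes to suitable tilts, and it forces the inequality that is needed in order to tilt again. So we can tilt indefinitely, with one rational parameter $\lambda>1$ each time. The order of the parameters does not matter.
\item Theorem \ref{thm:resN}: after $n+1$ tilts with parameters close to $1$, the aisle has the Restriction-$N$ property.
\item Proposition \ref{prop:exist} and Theorem \ref{thm:support}: for large $N$, the aisle restricts to $X\subset\bP^n$ and gives a stability condition.
\end{enumerate}
Our central charges are not the ones used in \cite{Li26}, and we do not compare the resulting stability conditions with his.

\section{Bayer property}

All inclusions between aisles will be checked with the following test.

\begin{Lem}\label{lem:test}
Let $\cU$ and $\cV$ be aisles with $\cU[1]\subset\cV$. If $\cV\cap\cU^\perp=0$, then $\cV\subset\cU$.
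\end{Lem}

\begin{proof}
For $E\in\cV$, take the triangle $E'\to E\to F$ with $E'\in\cU$ and $F\in\cU^\perp$. Both $E$ and $E'[1]$ lie in $\cV$, hence so does $F$. Therefore $F=0$.
\end{proof}

Let $T$ be the autoequivalence $E\mapsto E(-1)[1]$ of $\Db(\bP^n)$.

\begin{Def}
An aisle $\cU\subset\Db(\bP^n)$ has the \emph{Bayer property} if $\cU(1)\subset\cU$, and the \emph{Restriction-$N$ property} if $\cU(-N)[1]\subset\cU$. We call it \emph{regular} if it has the Restriction-$1$ property, that is, if $T\cU\subset\cU$.
\end{Def}

The name refers to Castelnuovo--Mumford regularity. Part (a) below is the analogue of the fact that $m$-regular sheaves are $(m+1)$-regular \cite[Lecture 14]{Mum66}.

\begin{Lem}\label{lem:bayer}
\leavevmode
\begin{enumerate}[(a)]
\item A regular aisle $\cU$ has the Bayer property. In particular, $\cU[1]\subset T\cU\subset\cU$.
\item For each coherent sheaf $\cG$ on $\bP^n$, there is an $M_0$ such that $\cG(M)\otimes\cU\subset\cU$ for all $M\ge M_0$ and all regular aisles $\cU$.
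\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that a sheaf has a finite resolution whose $j$-th term is a sum of copies of $\cO(-j)$. Its tensor product with $E\in\cU$ is an iterated extension of the objects $T^jE$ with $j\ge0$, so it lies in $\cU$. For $\cO(1)$, such a resolution is the Koszul complex
\begin{equation}\label{eq:koszul}
0\to\cO(-n)\to\dots\to\cO(-1)^{\oplus\binom{n+1}{2}}\to\cO^{\oplus(n+1)}\to\cO(1)\to0.
\end{equation}
Thus $\cU(1)\subset\cU$, and applying $T$ gives $\cU[1]\subset T\cU$. For $\cG(M)$ with $M\gg0$, such a resolution exists by (F4) and Serre vanishing.
\end{proof}

For a homomorphism $B\colon\Grg(\bP^n)\to\Q$, define $LB$ by $(LB)(E)=B(E(1))$. The complex \eqref{eq:koszul} also shows that
\begin{equation}\label{eq:nilp}
(1-L)^{n+1}=0.
\end{equation}
In particular, $B(E(k))$ is a polynomial function of $k$.

\section{Inducing t-structures}

Part (a) of the next statement is a special case of \cite[Proposition 2.2.1]{Pol07}. The proof given here stays inside the bounded derived category.

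\begin{Prop}\label{prop:induce}
Let $\iota\colon X\hookrightarrow\bP^n$ be a closed subvariety with ideal sheaf $\cI$. Let $\cU\subset\Dst^{\le0}$ be an aisle on $\bP^n$ such that $\cI[1]\otimes\cU\subset\cU$.
\begin{enumerate}[(a)]
\item The subcategory $\cU_X\coloneqq\{F\in\Db(X)\mid\iota_*F\in\cU\}$ is an aisle, and $\cU_X^\perp=\{G\mid\iota_*G\in\cU^\perp\}$.
\item If $V$ is a vector bundle on $X$ with $\iota_*V\otimes\cU\subset\cU$, then $V^\vee\otimes\cU_X^\perp\subset\cU_X^\perp$ and $V\otimes\cU_X\subset\cU_X$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) For $U\in\cU$, the triangle $U\to\iota_*\iota^*U\to\cI[1]\otimes U$ shows that $\iota^*U\in\cU_X$.

Given $F_0\in\Db(X)$, take the triangle $U_0\to\iota_*F_0\to R$ with $U_0\in\cU$ and $R\in\cU^\perp$. Suppose inductively that we have a triangle $U_k\to\iota_*F_k\to R$ with $U_k\in\cU[k]$. Using the adjoint of its first map, set
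\[
F_{k+1}\coloneqq\Cone(\iota^*U_k\to F_k).
\]
The octahedral axiom for $U_k\to\iota_*\iota^*U_k\to\iota_*F_k$ gives a triangle $\cI[1]\otimes U_k\to R\to\iota_*F_{k+1}$. Its first map goes from $\cU$ to $\cU^\perp$, so it vanishes. We can therefore continue with $U_{k+1}\coloneqq\cI[2]\otimes U_k$, and we obtain
\begin{equation}\label{eq:split}
\iota_*F_k\cong U_k\oplus R,\qquad U_k\in\cU[k]\subset\Dst^{\le-k}\qquad(k\ge1).
\end{equation}

\noindent\emph{Orthogonality.} Let $F_0\in\cU_X$ and $\iota_*G\in\cU^\perp$. Then $R=0$, so $F_k\in\Dst^{\le-k}$ and $\Hom(F_k,G)=0$ for $k\gg0$. By adjunction $\Hom(\iota^*U_k,G)=0$, so each map $\Hom(F_{k+1},G)\to\Hom(F_k,G)$ is onto. Hence $\Hom(F_0,G)=0$.

\noindent\emph{Truncation.} For arbitrary $F_0$, choose $k\ge1$ with $\tau^{\le-k}R=0$. As $\iota_*$ commutes with standard truncations, \eqref{eq:split} gives $\iota_*\tau^{\le-k}F_k\cong U_k\in\cU$ and $\iota_*\tau^{>-k}F_k\cong R\in\cU^\perp$. The fibre of the composition
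\[
F_0\to F_1\to\dots\to F_k\to\tau^{>-k}F_k
\]
is an iterated extension of $\iota^*U_0,\dots,\iota^*U_{k-1}$ and $\tau^{\le-k}F_k$, so it lies in $\cU_X$. This is the required truncation triangle. The shift axiom and boundedness are inherited from $\cU$.

(b) Let $G\in\cU_X^\perp$ and $U\in\cU$. The projection formula gives $V\otimes\iota^*U\in\cU_X$. Hence
\[
\Hom(U,\iota_*(V^\vee\otimes G))=\Hom(V\otimes\iota^*U,G)=0,
\]
and $V^\vee\otimes G\in\cU_X^\perp$ by (a). The second inclusion follows by adjunction, since $\cU_X$ is the left orthogonal of $\cU_X^\perp$.
\end{proof}

\section{Tilting on projective space}

\subsection{Regular pairs}
Call a stability function \emph{discrete} if it takes values in $\frac1q\Z[i]$ for some integer $q\ge1$.

\begin{Lem}[cf.\ {\cite[Proposition 5.0.1]{AP06}}]\label{lem:noeth}
A discrete stability function $Z$ on a heart $\cA$ has HN filtrations if and only if $\cA$ is noetherian.
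\end{Lem}

\begin{proof}
Along a monotone chain of subobjects of a fixed object, $\im Z$ is eventually constant. For a descending chain, the successive quotients then have $Z\in\R_{\le0}$, so the phases stop increasing. If $\cA$ is noetherian, chains of quotients terminate as well, and (F2) applies.

Conversely, assume that HN filtrations exist, and let $E_1\subset E_2\subset\dots\subset E$. After dividing by some $E_j$ and dropping the earlier terms, we may assume that all $E_j$ lie in $\cP(1)$. They are then contained in the HN subobject $E'\subset E$ of phase $1$ (which may be zero). The numbers $-Z(E_j)\in\frac1q\Z$ are non-decreasing and at most $-Z(E')$, so the chain stabilizes.
\end{proof}

\begin{Def}
A \emph{regular pair} $(\cU,B)$ consists of a regular aisle $\cU\subset\Db(\bP^n)$ with noetherian heart and a homomorphism $B\colon\Grg(\bP^n)\to\Q$ such that
\[
Z_B(E)\coloneqq B(E(1))+iB(E)
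\]
is a stability function on $\cU^\heartsuit$.
\end{Def}

Since $\Grg(\bP^n)$ is finitely generated, $Z_B$ is discrete. By Lemma \ref{lem:noeth} and (F1), a regular pair defines a pre-stability condition $(\cP,Z_B)$ with $\cU=\cP(>0)$.

\begin{Ex}\label{ex:beilinson}
Let $\cU_0\subset\Dst^{\le0}$ be the aisle of the Beilinson heart. It is generated by $\cO,T\cO,\dots,T^n\cO$ under extensions and positive shifts. The complex \eqref{eq:koszul}, twisted by $\cO(-1)$, shows that $\cO(-n-1)[n]$ lies in the heart. So $T^{n+1}\cO\in\cU_0$, and $\cU_0$ is regular.

Define $B_0$ by $B_0(T^j\cO)=1$ for $0\le j\le n$. It takes a positive integer value on every nonzero object of the heart. Hence the heart is noetherian and $(\cU_0,B_0)$ is a regular pair. The Koszul resolution of a point $p$ gives $B_0(\cO_p)=2^n$.
\end{Ex}

\subsection{From one regular pair to the next}
For the rest of this section, fix a regular pair $(\cU,B)$, with slicing $\cP$.

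\begin{Lem}\label{lem:half}
We have $T\cU\subset\cP(\ge\frac12)$. Consequently, the aisles $\cP(>\theta)$ and $\cP(\ge\theta)$ are regular for $0<\theta<\frac12$.
\end{Lem}

\begin{proof}
Note that $\cP(\ge\frac12)[1]\subset\cU[1]\subset T\cU$. By Lemma \ref{lem:test}, it suffices to show that each $F\in T\cU\cap\cP(<\frac12)$ is zero. Such an $F$ is right orthogonal to $T\cU[1]\subset\cP(>1)$, so it lies in the heart of $T\cU$. This means that $F(1)[-1]\in\cU^\heartsuit$, whence $\re Z_B(F)=B(F(1))\le0$. But $F\in\cP((0,\frac12))$, so $F=0$.

For the second claim, any aisle $\cV$ with $T\cU\subset\cV\subset\cU$ satisfies $T\cV\subset T\cU\subset\cV$.
\end{proof}

For a real number $\lambda>1$, define $\theta_\lambda\in(0,\frac14)$ by $\cot(\pi\theta_\lambda)=\lambda$, and set
\[
\cU_\lambda\coloneqq\cP(>\theta_\lambda),\qquad B_\lambda\coloneqq(\lambda-L)B=\im\bigl((\lambda-i)Z_B\bigr).
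\]
Here $\lambda-i$ is a positive multiple of $e^{-i\pi\theta_\lambda}$. An object $E\in\cP(\theta_\lambda)$ has $B(E(1))=\lambda B(E)$, so the next lemma amounts to the Bogomolov-type inequality $B(E)B(E(2))<B(E(1))^2$.

\begin{Lem}\label{lem:bog}
For every real $\lambda>1$ and every nonzero $E\in\cP(\theta_\lambda)$, we have $B_\lambda(E(1))>0$.
\end{Lem}

\begin{proof}
Write $\theta=\theta_\lambda$. The aisle $\cP(\ge\theta)$ is regular, so it contains $E(1)$ by Lemma \ref{lem:bayer}. Lemma \ref{lem:half} also gives $\Hom(T\cU,E)=0$, that is, $E(1)[-1]\in\cU^\perp=\cP(\le0)$. Thus $E(1)\in\cP([\theta,1])$. It follows that, for all $E\in\cP(\theta)$,
\begin{equation}\label{eq:weak}
B_\lambda(E(1))\ge0,\quad\text{with equality if and only if }E(1)\in\cP(\theta).
\end{equation}

Suppose that equality holds for some $E\ne0$. By \eqref{eq:koszul}, the cone of $E^{\oplus(n+1)}\to E(1)$ is an iterated extension of $TE,\dots,T^nE$. It lies in $T\cU$, and so has no nonzero map to $\cP(\theta)$. Hence $E^{\oplus(n+1)}\to E(1)$ is an epimorphism in the abelian category $\cP(\theta)$. Its kernel $K\in\cP(\theta)$ satisfies
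\[
B_\lambda(K(1))+B_\lambda(E(2))=(n+1)B_\lambda(E(1))=0.
\]
Both terms on the left are non-negative by \eqref{eq:weak}. So equality holds in \eqref{eq:weak} for $E(1)$ too, and by induction $E(k)\in\cP(\theta)$ for all $k\ge0$. Then $B(E(k))=\lambda^kB(E)$ with $B(E)>0$. This is not a polynomial in $k$, which contradicts \eqref{eq:nilp}.
\end{proof}

\begin{Prop}\label{prop:tilt}
For every rational $\lambda>1$, the pair $(\cU_\lambda,B_\lambda)$ is regular, and
\begin{equation}\label{eq:sandwich}
\cU[1]\subset T\cU\subset\cU_\lambda\subset\cU.
\end{equation}
We call it the \emph{$\lambda$-tilt} of $(\cU,B)$.
\end{Prop}

\begin{proof}
The inclusions and the regularity of $\cU_\lambda$ come from Lemmas \ref{lem:bayer} and \ref{lem:half}. On the heart $\cP((\theta_\lambda,\theta_\lambda+1])$, the function $(\lambda-i)Z_B$ is a discrete stability function with HN filtrations. So this heart is noetherian by Lemma \ref{lem:noeth}, and $B_\lambda$ is non-negative on it. If a nonzero object $F$ of the heart has $B_\lambda(F)=0$, then $F[-1]\in\cP(\theta_\lambda)$, and Lemma \ref{lem:bog} gives $B_\lambda(F(1))<0$. Thus $Z_{B_\lambda}$ is a stability function.
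\end{proof}

\begin{Prop}\label{prop:commute}
Tilts commute: for rational $\lambda>\mu>1$, the $\mu$-tilt of $(\cU_\lambda,B_\lambda)$ equals the $\lambda$-tilt of $(\cU_\mu,B_\mu)$.
\end{Prop}

\begin{proof}
Both pairs have the homomorphism $B'=(\lambda-L)(\mu-L)B$. Call their aisles $\cV$ and $\cV'$, in this order. By \eqref{eq:sandwich} and $\theta_\lambda<\theta_\mu$, we have
\[
\cU[1]\subset\cU_\mu\subset\cU_\lambda\subset\cU,\qquad
\cU_\lambda[1]\subset\cV\subset\cU_\lambda,\qquad
\cU_\mu[1]\subset\cV'\subset\cU_\mu.
\]

We first show that $\cV\subset\cU_\mu$. Let $F\in\cV\cap\cU_\mu^\perp$. As $\cV[1]\subset\cU_\mu$, we have $F\in\cV^\heartsuit$, so $B'(F)\ge0$. On the other hand, $F\in\cP((\theta_\lambda,\theta_\mu])$, so any HN factor $E$ of $F$ has phase $\theta_\nu$ with $\mu\le\nu<\lambda$. Using $B(E(1))=\nu B(E)$ and Lemma \ref{lem:bog}, we find
\begin{align*}
B'(E)&=\lambda\mu B(E)-(\lambda+\mu)B(E(1))+B(E(2))\\
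&=(\lambda-\nu)(\mu-\nu)B(E)-B_\nu(E(1))<0.
\end{align*}
Hence $F=0$. Since $\cU_\mu[1]\subset\cV$, Lemma \ref{lem:test} gives $\cV\subset\cU_\mu$.

Now $\cV$ and $\cV'$ both lie between $\cU_\mu[1]$ and $\cU_\mu$, so $\cV[1]\subset\cV'$ and $\cV'[1]\subset\cV$. If $F\in\cV\cap(\cV')^\perp$, then $F\in\cV^\heartsuit$ and $F[1]\in(\cV')^\heartsuit$. As $Z_{B'}$ is a stability function on both hearts, $F=0$. Lemma \ref{lem:test} gives $\cV\subset\cV'$, and the same argument gives $\cV'\subset\cV$.
\end{proof}

\section{\texorpdfstring{The Restriction-$N$ property}{The Restriction-N property}}

\begin{Thm}\label{thm:resN}
For every $N\ge1$, there is a regular pair $(\cU,B)$ on $\bP^n$ such that
\[
\cU(-N)[1]\subset\cU,\qquad\cU\subset\Dst^{\le0},\qquad B(\cO_p)\ne0\ \text{ for a point }p.
\]
\end{Thm}

\begin{proof}
\emph{Construction.} Let the indices $r,s$ run over $1,\dots,n+1$. The polynomials $\prod_{s\ne r}(s+y)$ form a basis of the polynomials in $y$ of degree at most $n$. So there are $a_r\in\Q$, depending only on $n$, with
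\begin{equation}\label{eq:lagrange}
\prod_s(s+y)=y^{n+1}+\sum_ra_r\prod_{s\ne r}(s+y).
\end{equation}
Choose a rational $\varepsilon>0$ such that
\begin{equation}\label{eq:eps}
(n+1)\varepsilon\le1\qquad\text{and}\qquad\varepsilon N2^N\sum_r|a_r|<1,
\end{equation}
and put $\lambda_s=1+s\varepsilon\in(1,2]$. Let $(\cU,B)$ be obtained from the pair $(\cU_0,B_0)$ of Example \ref{ex:beilinson} by performing the $\lambda_s$-tilt once for each $s$. Then $\cU\subset\cU_0\subset\Dst^{\le0}$ and $B=\prod_s(\lambda_s-L)B_0$. In particular, $B(\cO_p)=2^n\prod_s(\lambda_s-1)\ne0$.

Let $(\cW_r,W_r)$ be the regular pair obtained by leaving out the $\lambda_r$-tilt. By Proposition \ref{prop:commute}, $(\cU,B)$ is the $\lambda_r$-tilt of $(\cW_r,W_r)$ for \emph{every} $r$. Thus
\begin{equation}\label{eq:parent}
T\cW_r\subset\cU\subset\cW_r,\qquad B=(\lambda_r-L)W_r.
\end{equation}
Substitute $y=(1-L)/\varepsilon$ in \eqref{eq:lagrange} and apply both sides to $\varepsilon^{n+1}B_0$. The term $y^{n+1}$ vanishes by \eqref{eq:nilp}, and we get
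\begin{equation}\label{eq:small}
B=\varepsilon\sum_ra_rW_r.
\end{equation}

\noindent\emph{Verification.} We show that $\cU(-k)[1]\subset\cU$ for $1\le k\le N$. The case $k=1$ is regularity. Assume the inclusion for some $k<N$. The Bayer property gives $\cU[1]\subset\cU(-k-1)[1]$, so by Lemma \ref{lem:test} it is enough to prove that every object
\[
F\in\cU(-k-1)[1]\cap\cU^\perp
\]
is zero. For $1\le j\le k$, both $\cU(j-k-1)[1]$ and $\cU(-j)[1]$ are contained in $\cU(-k)[1]\subset\cU$. The first inclusion gives $F(j)\in\cU$, and the second gives $F(j)\in\cU[1]^\perp$. So $F(1),\dots,F(k)$ lie in $\cU^\heartsuit$, and the numbers $b_j\coloneqq B(F(j))$ are non-negative for $1\le j\le k$. Put $S\coloneqq b_1+\dots+b_k$.

Fix $r$, and write $w_j\coloneqq W_r(F(j))$. If $G\in\cU^\perp$ and $G(1)\in\cU$, then \eqref{eq:parent} shows that $G(1)\in\cW_r$ and $\Hom(\cW_r[1],G(1))=\Hom(T\cW_r,G)=0$. This applies to $G=F$ and to $G=F(k)[-1]$. Hence $F(1)$ and $F(k+1)[-1]$ lie in $\cW_r^\heartsuit$, and so
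\[
w_1\ge0\ge w_{k+1}.
\]
Again by \eqref{eq:parent}, we have
\[
\lambda_r^{-j}w_j-\lambda_r^{-j-1}w_{j+1}=\lambda_r^{-j-1}b_j\in[0,b_j]\qquad(1\le j\le k).
\]
So the sequence $\lambda_r^{-j}w_j$, $1\le j\le k+1$, descends from a non-negative value to a non-positive one, by at most $S$ in total. Therefore
\begin{equation}\label{eq:bound}
|W_r(F(j))|\le\lambda_r^jS\le2^NS\qquad(1\le j\le k+1).
\end{equation}
This holds for all $r$. Evaluating \eqref{eq:small} on $F(1),\dots,F(k)$ and adding, we obtain
\[
S\le\Bigl(\varepsilon N2^N\sum_r|a_r|\Bigr)S.
\]
By \eqref{eq:eps}, this forces $S=0$. Now \eqref{eq:bound} for $j=1,2$ says that $Z_{W_r}(F(1))=0$. Since $F(1)\in\cW_r^\heartsuit$, we conclude that $F=0$.
\end{proof}

\section{Stability conditions on smooth projective varieties}

Fix a smooth projective variety $X$ and a closed embedding $\iota\colon X\hookrightarrow\bP^n$, with ideal sheaf $\cI$.

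\subsection{\texorpdfstring{From $\bP^n$ to $X$}{From projective space to X}}

\begin{Prop}\label{prop:exist}
For all sufficiently large $N$, any pair $(\cU,B)$ as in Theorem \ref{thm:resN} satisfies the hypotheses of Proposition \ref{prop:induce}. The heart $\cA\coloneqq\cU_X^\heartsuit$ is noetherian, and $Z_B\circ\iota_*$ is a discrete stability function on $\cA$ with HN filtrations.
\end{Prop}

\begin{proof}
Take $N\ge M_0$, where $M_0$ is given by Lemma \ref{lem:bayer}(b) for the sheaf $\cI$. Then
\[
\cI[1]\otimes\cU=\cI(N)\otimes\cU(-N)[1]\subset\cI(N)\otimes\cU\subset\cU.
\]
By Proposition \ref{prop:induce}, $\iota_*$ restricts to an exact functor $\cA\to\cU^\heartsuit$, and it kills no nonzero object. So $\cA$ is noetherian and $Z_B\circ\iota_*$ is a discrete stability function on it. Lemma \ref{lem:noeth} gives the HN filtrations.
\end{proof}

By (F1), this already defines a stability condition on $\Db(X)$: the image of its central charge is a discrete subgroup $\Lambda\subset\C$, and the support property with respect to $\Lambda$ is automatic. To obtain the support property on $\Kn(X)$, we keep the heart and change the real part of the central charge.

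\subsection{The support property}
The ring $\Kn(X)$ is the quotient of $\Grg(X)$ by the kernel of the pairing $\chi(\xi\otimes\eta)$. It is a free abelian group of finite rank, and it is generated by vector bundles. After a twist, we may choose globally generated bundles $V_1,\dots,V_m$ whose classes generate it as a group. Fix exact sequences of vector bundles
\begin{equation}\label{eq:gg}
0\to V_s'\to\cO_X^{\oplus d}\to V_s\to0\qquad(1\le s\le m).
\end{equation}
Choose $M\ge1$ at least as large as the bounds of Lemma \ref{lem:bayer}(b) for $\cI$ and for the sheaves $\iota_*V$ and $\iota_*V^\vee$, where $V$ runs over all $V_s$ and $V'_s$. These bounds do not depend on the aisle. Now apply Theorem \ref{thm:resN} and Proposition \ref{prop:exist} with $N=4M$.

From here on we work on $X$, and write $\cU$ for $\cU_X$ and $B$ for $B\circ\iota_*$. The Bayer and Restriction-$4M$ properties give
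\begin{equation}\label{eq:order}
\cU(a)\subset\cU(b)\ \text{ for }a\ge b,\qquad\cU(a)[1]\subset\cU(b)\ \text{ for }a\ge b-4M.
\end{equation}

The Euler pairing on $\bP^n$ is nondegenerate by (F3). So $B(\xi)=\chi(\xi\otimes u)$, where $u$ is a rational polynomial in the nilpotent class $1-[\cO_X(1)]$. The constant term of $u$ is $B(\cO_p)\ne0$, so $u$ is invertible. It follows that $B$ factors through $\Kn(X)$, and that
\[
\|\xi\|\coloneqq\max_s|B(\xi\otimes V_s)|
\]
is a norm on $\Kn(X)_\R$.

\begin{Lem}\label{lem:norm}
Let $G$ be a nonzero object of $\cU\cap(\cU(-M)[1])^\perp$. Then $B(G)>0$. If $G$ lies in the smaller subcategory
\[
\cS\coloneqq\cU(M)\cap(\cU(-M)[1])^\perp,
\]
then also $\|G\|\le d\,B(G)$.
\end{Lem}

\begin{proof}
By \eqref{eq:order}, both $G$ and $G(1)$ lie in $\cA$. So the stability function of Proposition \ref{prop:exist} has real part $B(G(1))\ge0$ on $G$, and its imaginary part $B(G)$ must be positive.

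Let $G\in\cS$, and let $V$ be one of the bundles $V_s,V_s'$. Proposition \ref{prop:induce}(b), applied to $V(M)$ and to $V^\vee(M)$, gives
\[
G\otimes V=G(-M)\otimes V(M)\in\cU,\qquad G\otimes V=G(M)\otimes(V^\vee(M))^\vee\in\cU[1]^\perp.
\]
Thus $G\otimes V\in\cA$ and $B(G\otimes V)\ge0$. Now \eqref{eq:gg} yields $0\le B(G\otimes V_s)\le d\,B(G)$.
\end{proof}

The next statement completes the proof of Theorem \ref{thm:main}.

\begin{Thm}\label{thm:support}
The heart $\cA$ and the central charge
\[
Z(F)\coloneqq B(F(2M))+iB(F)
\]
define a stability condition on $\Db(X)$ with respect to $\Kn(X)$.
\end{Thm}

\begin{proof}
By \eqref{eq:order}, we have a chain of aisles
\[
\cU\ \supset\ \cU(M)\ \supset\ \cU(-2M)[1]\ \supset\ \cU(-M)[1]\ \supset\ \cU[1],
\]
which we name $\cV_0\supset\dots\supset\cV_4$. All of them lie between $\cU$ and $\cU[1]$. So truncating an object $F\in\cA$ along them gives a filtration $F=F_0\supset F_1\supset\dots\supset F_4=0$ in $\cA$, with factors
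\[
G_j\coloneqq F_{j-1}/F_j\in\cV_{j-1}\cap\cV_j^\perp.
\]
As $\cV_2(2M)=\cU[1]$, we have $G_j(2M)\in\cA$ for $j=1,2$, and $G_j(2M)[-1]\in\cA$ for $j=3,4$. Hence
\begin{equation}\label{eq:signs}
\re Z(G_1),\ \re Z(G_2)\ \ge\ 0\ \ge\ \re Z(G_3),\ \re Z(G_4).
\end{equation}
The objects $G_2$ and $G_3$ lie in $\cS=\cV_1\cap\cV_3^\perp$. By \eqref{eq:order}, so do
\[
G_1(2M)\in\cU(2M)\cap\cU(3M)^\perp\qquad\text{and}\qquad G_4(2M)[-1]\in\cU(M)\cap\cU(2M)^\perp.
\]
Twisting by $\cO_X(2M)$ is a linear automorphism of $\Kn(X)_\R$. So Lemma \ref{lem:norm} gives a constant $C$, independent of $F$, such that
\begin{equation}\label{eq:pieces}
\|G_j\|\le C\bigl(|\re Z(G_j)|+\im Z(G_j)\bigr)\qquad(1\le j\le4).
\end{equation}

\noindent\emph{Pre-stability.} Suppose that $F\ne0$ and $B(F)=0$. Then $B(G_j)=0$ for all $j$, so $G_1=G_2=G_3=0$ by the first part of Lemma \ref{lem:norm}. Thus $F=G_4$, and the same lemma gives $\re Z(F)=-B(G_4(2M)[-1])<0$. So $Z$ is a discrete stability function on the noetherian heart $\cA$. By Lemma \ref{lem:noeth} and (F1), it defines a pre-stability condition.

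\noindent\emph{Support property.} Let $F\in\cA$ be semistable. The inequalities $\re Z(F_2)<0$ and $\re Z(F/F_2)>0$ cannot both hold, for then $F_2$ would destabilize $F$. By \eqref{eq:signs}, the four numbers $\re Z(G_j)$ are therefore all non-negative or all non-positive. Summing \eqref{eq:pieces} over $j$, we get
\[
\|F\|\le C\bigl(|\re Z(F)|+\im Z(F)\bigr)\le\sqrt2\,C\,|Z(F)|.\qedhere
\]
\end{proof}

The central charge $Z$ factors through the image of $\iota_*\colon\Grg(X)\to\Grg(\bP^n)$, which is a quotient of $\Kn(X)$. So the support property also holds for this lattice, which is the one used in \cite{Li26}.

\end{document}
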